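\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[lemma]{Example}

\def\mes{{\mathrm{mes}}}

\begin{document}
\title[A Billiard with Moving Slits]{A Short Proof of Exponential Acceleration in a Billiard with Moving Slits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhou proved that a resonant rectangular billiard with two moving slits accelerates almost every fast orbit exponentially when one of its chambers is trapping. We give a short proof with no asymptotic expansions. It uses an action that is defined at all times and all speeds and is unchanged by collisions. We also recover Zhou's bound on the waiting time in the hyperbolic case, with a count of gaps in place of the growth lemma.
\end{abstract}

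\maketitle

\section{Introduction}
Fermi \cite{Fermi} suggested that cosmic rays owe their energy to reflections from moving magnetic fields. Ulam \cite{Ulam} reduced the idea to a ball between a fixed wall and an oscillating one. If the oscillation is periodic and smooth enough, invariant curves keep the energy bounded \cite{Pu83,LaLe}. If the velocity of the wall has jumps, the energy may be unbounded, as shown by Zharnitsky \cite{Zhar} and by De Simoi and Dolgopyat \cite{deSD}.

In two dimensions the growth can be much faster. Shah, Turaev and Rom-Kedar \cite{STR} observed exponential growth in a rectangle with an oscillating slit and explained it by a random model. Zhou \cite{Zhou} proved exponential growth for almost every fast orbit in a resonant table with two slits. Karagulyan and Zhou \cite{KZ} later used the normal forms of \cite{Zhou} to study a table with one slit, where no chamber is trapping.

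We consider the model of \cite{Zhou}. The unit square contains two horizontal slits, over $0\le x\le\lambda$ and $\lambda\le x\le1$. Their heights $f_L(t),f_R(t)\in(0,1)$ are $C^2$ functions of period $2$. A point ball is reflected elastically by the slits and by the sides of the square. At time $0$ it has abscissa $x_0\in[0,\lambda)$ and horizontal velocity $1$. It therefore crosses the line $x=\lambda$ at the \emph{jump times}
\[
t_1^*=\lambda-x_0,\qquad t_2^*=2-\lambda-x_0 \pmod 2 .
\]
The parameters $\lambda$ and $x_0$ are fixed. We write $y(t)$ and $v(t)$ for the height and the vertical velocity of the ball. An initial condition $(t_0,v_0)\in[0,2)\times\mathbb R$ consists of the time of a collision with a slit and the outgoing vertical velocity.

The proof in \cite{Zhou} expands the collision map in powers of $1/v$ and derives normal forms for the six ways in which the ball can pass a jump time. We follow the ball in continuous time instead. A collision then leaves the action unchanged, and a jump leaves $(y,v)$ unchanged. Together with the preservation of area, these two facts give the acceleration theorem.

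The theorems, the trapping mechanism and the idea of using recurrence are Zhou's. So is the plan of estimating the waiting time along the unstable lines of an affine model. Our action comes from the classical change of variables that brings a moving wall to rest (cf.\ \cite{Zhar}). At collisions it agrees, up to normalization, with the first two terms of the adiabatic invariant in \cite{deSD,Zhou}. Its exact conservation from one collision to the next, for a wall of constant velocity, appears in Dong and Zhou \cite{DZ}. Our contribution is to show that this action makes the expansions unnecessary, and that the growth lemma can be avoided as well.

\section{Main Results}
Let $f$ be the height of the slit that currently lies above or below the ball. Thus $f$ is $2$-periodic, equal to $f_R$ on $[t_1^*,t_2^*)$ and to $f_L$ on $[t_2^*,t_1^*+2)$. The \emph{lower chamber} $\{y<f\}$ has height $h=f$, and the \emph{upper chamber} $\{y>f\}$ has height $h=1-f$. For either chamber put
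\[
h_i^\pm=h(t_i^*\pm),\qquad r_i=h_i^+/h_i^-,\qquad a_i=h_i^-\dot h_i^+-h_i^+\dot h_i^-\qquad(i=1,2).
\]
The standing hypothesis is that
\begin{equation}\label{H}
f_L(t_1^*)-f_R(t_1^*)\ \text{ and }\ f_L(t_2^*)-f_R(t_2^*)\ \text{ have opposite signs.}
\end{equation}
In other words, both jumps of $f$ enlarge the same chamber, which we call \emph{trapping}. Let $\mu>1$ be the value of $r_1r_2$ in that chamber, and let $\delta=\max_i|f_L(t_i^*)-f_R(t_i^*)|$. We say that an orbit \emph{accelerates} if $\mu^{-t/2}|v(t)|$ lies between two positive constants for all large $t$.

\begin{thm}\label{thm1}
Assume \eqref{H}. There is a constant $C_*$, depending only on $f_L$ and $f_R$, such that almost every orbit with $|v_0|>V_*:=C_*/\delta$ accelerates. In particular, the initial conditions that do not accelerate form a set of finite measure.
\end{thm}

This is \cite[Theorem 1]{Zhou} with an explicit threshold. The threshold is described there as depending only on $f_L$ and $f_R$. This has to be understood with $\lambda$ and $x_0$ fixed, since by Example \ref{ex} no threshold need work for all their values at once.

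For the second result, take $h$, $r_i$, $a_i$ in the chamber that is \emph{not} trapping, and set
\[
\beta=\int_{t_1^*}^{t_2^*}\frac{dt}{h^2},\quad
\alpha=\int_{t_2^*}^{t_1^*+2}\frac{dt}{h^2},\quad
S(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\quad
J_i=\begin{pmatrix}1/r_i&0\\-a_i&r_i\end{pmatrix}.
\]
The trace of $S(\alpha)J_2S(\beta)J_1$ is
\[
Tr=(r_1^{-1}-a_1\beta)(r_2^{-1}-a_2\alpha)+(r_1-a_1\alpha)(r_2-a_2\beta)-a_1a_2\alpha\beta ,
\]
which is the quantity denoted by $Tr$ in \cite{Zhou}.

\begin{thm}\label{thm2}
Assume \eqref{H} and $|Tr|>2$, and let $\zeta=\frac12\log\mu$. There is $K>0$ with the following property. For each $\epsilon\in(0,\frac12)$ there are $T=O(\log(1/\epsilon))$ and $V_0$ such that, for every $V\ge V_0$, the bound
\begin{equation}\label{growth}
|v(t)|\ge K^{-1}|v(T)|\,e^{\zeta(t-T)}\qquad\text{for all }t\ge T
\end{equation}
holds for all $(t_0,v_0)$ with $V\le|v_0|\le V+1$ outside a set of Lebesgue measure less than $\epsilon$.
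\end{thm}

This is \cite[Theorem 2]{Zhou}. The exponent is printed there as $\zeta t$. At $t=T$ that would bound $T$ independently of $\epsilon$, so we read it as $\zeta(t-T)$.

Section \ref{ScPrel} introduces the action and the invariant area. Theorem \ref{thm1} is proved in Section \ref{ScTrap} and Theorem \ref{thm2} in Section \ref{ScWait}. Section \ref{ScFinal} contains closing remarks.

\section{Preliminaries}\label{ScPrel}
After a reflection $y\mapsto1-y$ if necessary, we may assume that both jumps of $f$ are upward. Since $y$ does not change at a jump, a ball in the lower chamber stays there forever. Choose $d,M>0$ such that $f_L$ and $f_R$ take values in $[d,1-d]$ and their first two derivatives are bounded by $M$. At collisions and jumps, all quantities are taken to be right-continuous.

\subsection{The Action}
Let $q\in[0,h]$ be the distance from the ball to the fixed wall of its chamber, so $q=y$ in the lower chamber and $q=1-y$ in the upper one. Define
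\[
w=h\dot q-\dot hq,\qquad I=|w| .
\]

\begin{lemma}\label{action}
Consider an orbit segment with finitely many collisions.
\begin{enumerate}
\item[(a)] Between jump times, $I$ is continuous and $M$-Lipschitz.
\item[(b)] If the ball stays in one chamber during $[s,s+2]$, then
\[
|I(s+2)-r_1r_2\,I(s)|\le C_0:=6M/d^2 .
\]
\item[(c)] On a time interval of length at most $2$, all values of $1+|v|$ and $1+I$ are within a factor $C_1=C_1(d,M)$ of one another.
\end{enumerate}
\end{lemma}

\begin{proof}
At the fixed wall $w=h\dot q$, and at the slit $w=h(\dot q-\dot h)$. So an elastic collision only changes the sign of $w$. In free flight $\ddot q=0$, and hence
\begin{equation}\label{flight}
\dot w=-\ddot h\,q .
\end{equation}
This proves (a).

If the ball keeps its chamber at a jump, then $q$ and $\dot q$ are unchanged, so
\begin{equation}\label{jump}
w^+=r_iw^--a_i\,q/h_i^- .
\end{equation}
Thus $|I^+-r_iI^-|\le|a_i|\le2M$. Over one period, the two jumps and the motion between them produce errors of total size at most $6M$. Each error is later multiplied by at most two factors $r_i\le1/d$. This proves (b).

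Finally, $d|v|-M\le I\le|v|+M$ at all times. Between jumps $I$ changes by at most $2M$, and at a jump $v$ does not change, whether or not the ball changes chamber. This proves (c).
\end{proof}

\subsection{The Invariant Area}
We use two kinds of sections. The states $(y,v)$ at a fixed time carry the area $dy\,dv$. The outgoing collisions $(t,v)$ with a wall of height $g\in\{0,1,f\}$ carry the measure $|v-\dot g(t)|\,dt\,dv$.

Call an orbit \emph{regular} if its collisions do not accumulate in finite time, are not tangential, and do not occur at jump times. The next lemma is standard for billiards (cf.\ \cite[Chapter 6]{CFS}). We include a proof because the walls move.

\begin{lemma}\label{area}
Along regular orbit segments, the transition maps between sections are local diffeomorphisms that preserve these measures. Almost every forward orbit is regular.
\end{lemma}

\begin{proof}
A free flight that meets the wall $g$ at time $t$ with velocity $v$ has the state $(g(t)+(s-t)v,\,v)$ at time $s$. The Jacobian of this state with respect to $(t,v)$ is $\dot g(t)-v$. The reflection $v\mapsto2\dot g(t)-v$ preserves $|v-\dot g(t)|\,dt\,dv$, and free flight preserves $dy\,dv$. The first claim follows by composition.

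Shortly before a tangency, or a collision at a prescribed time, the state at a rational time lies on one of countably many $C^1$ curves. So these events affect only a null set of orbits. For this reason we also ignore orbits that collide exactly at the time of a section in use.

If the collisions of any other orbit accumulate, its speed stays bounded by Lemma \ref{action}(c). For $n\in\mathbb N$, let $Z_n$ be the set of collisions at times $t\ge0$ from which the orbit makes infinitely many collisions before time $n$, with speed never above $n$. This set has finite measure. The collision map sends it injectively into itself, preserves measure, and strictly increases $t\in\mathbb R$. By Poincar\'e recurrence, $Z_n$ is null.
\end{proof}

From now on all orbits are regular.

\section{Trapping Regions}\label{ScTrap}

\begin{proof}[Proof of Theorem \ref{thm1}]
The product $r_1r_2$ equals $\mu\ge1+\delta$ in the lower chamber, and equals some $\nu\le1-\delta$ in the upper chamber. Put $R=2C_0/\delta$.

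Suppose the ball is in the lower chamber at time $s$. Since $(\mu-1)R\ge C_0$, Lemma \ref{action}(b) and induction give
\begin{equation}\label{lower}
\mu^k\bigl(I(s)-R\bigr)+R\le I(s+2k)\le\mu^k\bigl(I(s)+R\bigr)-R\qquad(k\ge0).
\end{equation}
If $I(s)>R$, the orbit therefore accelerates, by Lemma \ref{action}(c).

Suppose instead that the ball never leaves the upper chamber. Then $I(2k+2)\le\nu I(2k)+C_0$, so $\limsup I(2k)\le C_0/(1-\nu)<R$.

It follows that an orbit that does not accelerate has $I(2k)\le R$ for all large $k$. So the set $B$ of non-accelerating states at time $0$ is contained in the union of the sets
\[
E_n=\{(y,v):\ I(2k)\le R\text{ for all }k\ge n\}.
\]
The set $E_0$ is bounded and is contained in $E_n$. The time-$2n$ map sends $E_n$ injectively into $E_0$ and preserves area. Hence
\[
\mes(E_n)\le\mes(E_0)<\infty ,
\]
and $E_n\setminus E_0$ is null for every $n$. Thus $B\cap\{I>R\}$ is null.

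Now let $C_*=C_1(1+2C_0)$, so that $V_*\ge C_1(1+R)$. If $|v_0|>V_*$, then $I(2)>R$ by Lemma \ref{action}(c). If the orbit does not accelerate, then by periodicity its state at time $2$ lies in the null set $B\cap\{I>R\}$. By Lemma \ref{area}, such $(t_0,v_0)$ form a null set. The remaining region $[0,2)\times[-V_*,V_*]$ has finite measure.
\end{proof}

The proof shows that every regular orbit either accelerates or is bounded. So it also recovers the absence of oscillatory orbits established in \cite{Zhou}.

The following example is not used in the proofs. It shows that the threshold cannot be chosen independently of the jump times.

\begin{exm}\label{ex}
Let $\ell:\mathbb R\to(0,1)$ be continuous, $1$-periodic, and smooth on $[-\frac12,\frac12]$. Suppose that at the corner $t=\frac12$ its one-sided derivatives satisfy
\[
0<\ell(\tfrac12)\,(\dot\ell^+-\dot\ell^-)\int_0^1\ell^{-2}\,dt<4,\qquad \ddot\ell^+\ne\ddot\ell^- .
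\]
Suitable small perturbations of a constant have these properties. By \cite[Theorem 3(a) and its proof]{deSD}, a ball between walls at heights $0$ and $\ell(t)$ then has stable periodic orbits of arbitrarily high speed that do not touch the moving wall at the corner times.

Choose $f_L$ equal to $\ell$ on $[-\frac12,\frac12]$, and put $f_R(t)=f_L(t-1)$ and $\lambda=\frac12$. For small $x_0>0$, both jumps of $f$ equal $-(\dot\ell^+-\dot\ell^-)x_0+O(x_0^2)$, so \eqref{H} holds. Moreover $f=\ell$ outside the intervals $[\frac12-x_0,\frac12]+\mathbb Z$.

Fix one of the stable orbits and a small invariant neighborhood of it. If $x_0$ is small enough, the orbits in this neighborhood stay strictly below both slits during those intervals. They are therefore bounded orbits of the slit billiard, and they form a set of positive measure. Since their speed can be arbitrarily high, no single threshold works for all small $x_0$.
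\end{exm}

\section{Waiting Time for Exponential Acceleration}\label{ScWait}
In this section $h$, $r_i$ and $a_i$ refer to the upper chamber, so $r_i<1$. We compare the motion with an affine model whose exit is slightly narrower than the true one. This margin absorbs the errors of the comparison.

\subsection{The Limiting Map}
For large $I$, define the angle $u=\operatorname{sgn}(w)\,q/h\in[-1,1]$. Then $|du\wedge dI|=|dy\wedge dv|$. By \eqref{flight}, in free flight
\begin{equation}\label{ode}
\dot u=I/h^2,\qquad \dot I=-h\ddot h\,u .
\end{equation}
At the ceiling $u$ passes through $0$, and at the slit it jumps from $1$ to $-1$. So $u\bmod 2$ and $u^2$ are continuous through collisions.

At a jump time the ball stays in the upper chamber exactly when $|u|<r_i$. In that case, for large $I$, equation \eqref{jump} says that the vector $(u,I)$ is multiplied by $J_i$.

Let $s_0<s_1<\cdots$ be consecutive jump times, and let $z_n=(u_n,I_n)$ be the state just before $s_n$. Put
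\[
A_n=S\Bigl(\int_{s_n}^{s_{n+1}}h^{-2}\,dt\Bigr)J_i\qquad\text{when } s_n\equiv t_i^*\pmod 2 .
\]
Then $A_{n+2}=A_n$, and $A_1A_0$ has determinant $1$ and trace $Tr$.

\begin{lemma}\label{limit}
If the ball is in the upper chamber before and after $s_n$, then for some integer $k_n$
\[
z_{n+1}=A_nz_n-(2k_n,0)+o(1),
\]
uniformly as $I_n\to\infty$.
\end{lemma}

\begin{proof}
Let $\bar I$ be the action just after $s_n$. On $(s_n,s_{n+1})$ we have $|I-\bar I|\le2M$ and $\frac{d}{dt}u^2=2Iu/h^2$. Since $u^2$ is continuous and bounded, the integral of $u/h^2$ over any subinterval is $O(1/\bar I)$.

Now $\dot I=-(h^3\ddot h)\,u/h^2$. Given $\eta>0$, approximate the uniformly continuous function $h^3\ddot h$ to within $\eta$ by a step function. This gives $\sup|I-\bar I|\le2\eta/d^2+O_\eta(1/\bar I)$, so $\sup|I-\bar I|=o(1)$. By \eqref{ode}, the increment of $u$ is then $\bar I\int h^{-2}+o(1)$ modulo $2$.
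\end{proof}

\subsection{Escape for the Limiting Map}
Fix $r$ with $\max(r_1,r_2)<r<1$. Let $W_n$ be the set of points $\hat z_0\in\mathbb R^2$ for which there are integers $k_0,\dots,k_{n-1}$ such that the recursion
\begin{equation}\label{model}
\hat z_{j+1}=A_j\hat z_j-(2k_j,0),\qquad \hat z_j=(\hat u_j,\hat I_j),
\end{equation}
gives $|\hat u_j|\le r$ for $0\le j\le n$. These integers are unique, because $r<1$.

The argument below is a form of the familiar fact that porous sets are thin. It applies because an unstable line cannot be cut without losing a whole gap.

\begin{prop}\label{gaps}
If $|Tr|>2$, there are $C>0$ and $\theta\in(0,1)$ such that $\mes(W_n\cap D)\le C\theta^n$ for every $n$ and every unit disc $D\subset\mathbb R^2$.
\end{prop}

\begin{proof}
Let $e$ be a unit eigenvector of $A_1A_0$ whose eigenvalue has modulus $\rho^2$, with $\rho>1$. Let $c_n$ be the absolute value of the first coordinate of $A_{n-1}\cdots A_0e$. Then $c_{n+2}=\rho^2c_n$. Also $c_0$ and $c_1$ are not both zero, since the upper right entry of $A_0$ is nonzero. Hence, for some $C_2$,
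\[
c_n\le C_2\rho^n,\qquad \max(c_n,c_{n+1})\ge\rho^n/C_2 .
\]

Let $\gamma$ be a segment of length $2$ parallel to $e$. The set $\gamma\cap W_n$ is a disjoint union of closed intervals, one for each sequence $(k_j)$ that occurs. Let $p_n$ be their number and $m_n$ their total length. On each interval, $\hat u_j$ is an affine function of arclength with slope $\pm c_j$ and values in $[-r,r]$, for all $j\le n$. Taking $j=n-1$ and $j=n$ (or using $|\gamma|=2$ if $n=0$), we get
\begin{equation}\label{short}
m_n\le C_3\rho^{-n}p_n .
\end{equation}

To pass from $n$ to $n+1$, we keep those points of each interval at which an affine function of slope $\pm c_{n+1}$ lies in $[-r,r]+2\mathbb Z$. An interval that breaks into $p\ge2$ pieces thus loses $p-1$ gaps. Each gap has length $2(1-r)/c_{n+1}\ge\kappa\rho^{-n-1}$, where $\kappa=2(1-r)/C_2$. Therefore
\begin{equation}\label{loss}
m_n-m_{n+1}\ge\kappa\rho^{-n-1}(p_{n+1}-p_n).
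\end{equation}

Put $\Phi_n=m_n+\kappa\rho^{-n}p_n$. By \eqref{loss} and then \eqref{short},
\[
\Phi_{n+1}\le\Phi_n-\kappa(1-\rho^{-1})\rho^{-n}p_n\le\theta\,\Phi_n,\qquad
\theta=1-\frac{\kappa(1-\rho^{-1})}{C_3+\kappa}.
\]
So $m_n\le\theta^n\Phi_0\le(2+\kappa)\theta^n$. Now apply Fubini's theorem in a square that contains $D$ and has a side parallel to $e$.
\end{proof}

\subsection{Escape for the Billiard}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $N$ be an even integer, to be chosen below, and put $T=N+4$. Let $s_0$ be the first jump time after $t_0$, so that $s_N=s_0+N<T$. Modulo $2$ there are two possible values of $s_0$, and we take $C$ and $\theta$ in Proposition \ref{gaps} valid for both. By Lemma \ref{action}(c), $I$ and $|v|$ tend to infinity uniformly on $[t_0,T]$ as $V\to\infty$. We take $V$ large in terms of $N$.

Suppose the ball is in the lower chamber at time $T$. As $I(T)\ge2R$, inequality \eqref{lower} gives $I(T+2k)\ge\frac12\mu^kI(T)$. Since $|v(T)|$ is large, Lemma \ref{action}(c) then gives \eqref{growth}, with $K$ independent of $N$ and $V$.

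It remains to estimate the set $\Omega$ of initial conditions with $V\le|v_0|\le V+1$ for which the ball stays in the upper chamber until time $T$. On $\Omega$ we have $v_0>0$ and $|u_n|<\max(r_1,r_2)$ for $n\le N$. Run the recursion \eqref{model} from $\hat z_0=z_0$ with the integers given by Lemma \ref{limit}. Since $N$ is fixed, $\hat z_n-z_n=o(1)$ for all $n\le N$. So for large $V$ we have $|\hat u_n|\le r$ for $n\le N$, that is,
\[
z_0\in W_N\qquad\text{on }\Omega .
\]

Divide the range $[0,2)$ of $t_0$ into $O(V)$ intervals of length less than $d/(V+1)$, with $t_1^*$ and $t_2^*$ among the endpoints. On the part of $\Omega$ over one such interval, the map $(t_0,v_0)\mapsto z_0$ has three properties.
\begin{enumerate}
\item[(i)] It is injective. Indeed, two points with the same image would be two collisions of one orbit with the slit. But between them the ball has to reach the ceiling, which takes time at least $d/(V+1)$.
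\item[(ii)] Its Jacobian has modulus $|v_0-\dot f(t_0)|\ge V/2$, by Lemma \ref{area}.
\item[(iii)] Its image has diameter $O(1)$. Indeed, $I_0=h(t_0)v_0+O(1)$ by Lemma \ref{action}(a), and $h(t_0)v_0$ varies by $O(1)$.
\end{enumerate}
By Proposition \ref{gaps}, this part of $\Omega$ has Lebesgue measure $O(\theta^N/V)$. Summing over the intervals gives $\mes(\Omega)\le C_4\theta^N$, with $C_4$ independent of $N$ and $V$. Let $N$ be the least positive even integer with $C_4\theta^N<\epsilon$. Then $T=O(\log(1/\epsilon))$, as required.
\end{proof}

\section{Conclusion}\label{ScFinal}
The acceleration theorem comes from two facts. Up to a bounded error, one period multiplies the action by $\mu>1$ in the trapping chamber and by $\nu<1$ in the other. And preservation of area prevents a set of fast orbits of positive measure from settling in a bounded region. The angle variable and the affine model are needed only for the waiting time, and hyperbolicity enters only in Proposition \ref{gaps}.

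We have not estimated the waiting time when $|Tr|\le2$. Nor have we treated the non-trapping and non-resonant cases raised in \cite{Zhou}. The identities \eqref{flight} and \eqref{jump} remain valid in those cases, but the ball may change chambers infinitely often, and one must control how its time is divided between them.

\begin{thebibliography}{99}

\bibitem{CFS} I. P. Cornfeld, S. V. Fomin and Ya. G. Sinai, \emph{Ergodic Theory}, Springer, New York, 1982.

\bibitem{deSD} J. De Simoi and D. Dolgopyat, Dynamics of some piecewise smooth Fermi--Ulam models, \emph{Chaos} \textbf{22} (2012), 026124. Theorem numbers refer to arXiv:1112.2400.

\bibitem{DZ} C. Dong and J. Zhou, On the original Ulam's problem and its quantization, arXiv:2506.01684.

\bibitem{Fermi} E. Fermi, On the origin of the cosmic radiation, \emph{Phys. Rev.} \textbf{75} (1949), 1169--1174.

\bibitem{KZ} D. Karagulyan and J. Zhou, Exponential Fermi acceleration in a switching billiard, \emph{Comm. Math. Phys.} \textbf{397} (2023); arXiv:2110.11530.

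\bibitem{LaLe} S. Laederich and M. Levi, Invariant curves and time-dependent potentials, \emph{Ergodic Theory Dynam. Systems} \textbf{11} (1991), 365--378.

\bibitem{Pu83} L. D. Pustyl'nikov, On Ulam's problem, \emph{Theoret. and Math. Phys.} \textbf{57} (1983), 1035--1038.

\bibitem{STR} K. Shah, D. Turaev and V. Rom-Kedar, Exponential energy growth in a Fermi accelerator, \emph{Phys. Rev. E} \textbf{81} (2010), 056205.

\bibitem{Ulam} S. M. Ulam, On some statistical properties of dynamical systems, in \emph{Proc. Fourth Berkeley Sympos. Math. Statist. Probab.}, Vol. III, 1961, 315--320.

\bibitem{Zhar} V. Zharnitsky, Instability in Fermi--Ulam ``ping-pong'' problem, \emph{Nonlinearity} \textbf{11} (1998), 1481--1487.

\bibitem{Zhou} J. Zhou, A rectangular billiard with moving slits, \emph{Nonlinearity} \textbf{33} (2020). Theorem numbers and statements refer to arXiv:1907.11756.

\end{thebibliography}
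\end{document}
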